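\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}

\usepackage{hyperref}

\begin{document}

\title[Non-periodic directions on the double $q$-gon]{Non-periodic directions on the double regular $q$-gon: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arnoux and Schmidt showed that the double regular $q$-gon has a non-parabolic direction of vanishing SAF-invariant exactly when its trace field has degree at least three. We give a short, self-contained proof of both implications. In degree two, a simple height drops at every step of a Euclidean algorithm. In higher degree, a count modulo $2$ settles every index except $q=9$ and $q=18$, and for each of these we check one eigenvector by hand.
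\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal V_q$ be the translation surface glued from two regular $q$-gons, $q\ge 3$. By W.~Veech's dichotomy \cite{V}, the linear flow on $\mathcal V_q$ is completely periodic in the directions fixed by parabolic elements of the Veech group, and is uniquely ergodic in all other directions. The Sah-Arnoux-Fathi (SAF) invariant vanishes in each parabolic direction. P.~Arnoux and T.~A.~Schmidt \cite{AS} determined the indices $q$ for which the converse holds.

Their proof draws on several sources. It locates the directions of vanishing invariant by a theorem of Calta and Smillie \cite{CS}, after a normalization that depends on $q$ modulo $4$ and on a comparison of trigonometric fields. It then uses theorems of Leutbecher \cite{Leu}, Wolfart \cite{Wol} and Seibold \cite{Sei} on the cusps of Hecke groups. The remaining indices $q=18,20,24$ are treated with hyperbolic matrices found by search. Here we give a direct proof that uses none of these results.

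\subsection{Results}

We prove the main theorem of \cite{AS}.

\begin{thm}\label{main}
The following are equivalent.
\begin{enumerate}
\item On $\mathcal V_q$, every direction of vanishing SAF-invariant is parabolic.
\item The trace field of $\mathcal V_q$ has degree at most two over $\Q$.
\item $q\in\{3,4,5,6,8,10,12\}$.
\end{enumerate}
\end{thm}

The same argument gives the arithmetic form of the statement.

\begin{thm}\label{hecke}
Let $\lambda=2\cos\pi/q$. The set of cusps of the Hecke group $G_q$ equals $\lambda\,\Q(\lambda^2)\cup\{\infty\}$ if and only if $q\in\{3,4,5,6,8,10,12\}$.
\end{thm}

Besides standard facts on Fuchsian groups and cyclotomic fields, we quote only Veech's computation of the group of $\mathcal V_q$ and the Kenyon-Smillie formula for the SAF-invariant. Both are stated in Section~\ref{secBack}.

\begin{rem}
The quadratic case has several earlier proofs, by Leutbecher \cite{Leu}, McMullen \cite{Mc1,Mc2} and Panti \cite{P}. Ours is closest to Panti's. He cuts a continued fraction expansion into suitable blocks and shows that the Weil height decreases over each block. We use a Farey-type algorithm of the kind found in \cite{AH,SU,P}, but measure a pair $(a,b)$ by $|ab'|+|a'b|$, where the prime denotes Galois conjugation. This quantity decreases at every step by the triangle inequality, so no blocks are needed.

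Reduction modulo $2$ goes back to Borho and Rosenberger \cite{B,BR} and to Wolfart \cite{Wol}; see also \cite{HMTY,Bou}. Congruence properties of these groups have since been studied in depth by McMullen \cite{Mc3} and Calegari \cite{Cal}, and we claim no priority for the congruences we use. What shortens the proof is that the count can be halved when $q$ is even and not a power of $2$. It then covers $q=20$ and $q=24$, which Wolfart's theorem leaves open and which require the two largest computations of \cite{AS}. Our two remaining examples are known ones \cite{HMTY,Win}, arranged so that they can be checked by hand.
\end{rem}

\subsection{Outline}
Section~\ref{secBack} fixes coordinates and recalls background. Section~\ref{secSAF} finds the directions of vanishing SAF-invariant. Section~\ref{secCusps} contains the descent and the count modulo $2$, and ends with the proof of the theorems. The examples for $q=9$ and $q=18$ are in Section~\ref{secSpecial}.

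\section{Background}\label{secBack}

\subsection{Coordinates and fields}
Throughout,
\[
\theta=\pi/q,\quad \omega=e^{i\theta},\quad \zeta=\omega^2,\quad \lambda=2\cos\theta,\quad [k]=\frac{\sin k\theta}{\sin\theta}\in\Z[\lambda].
\]
For all integers $k$ one has
\begin{equation}\label{eqCheb}
\omega^k=[k]\,\omega-[k-1],\qquad [k]^2-[k-1][k+1]=1 .
\end{equation}
Let $L=\Q(\zeta)$ and $K=L\cap\R=\Q(\lambda^2)$. The degree of $K$ is $d=\phi(q)/2$. From $\lambda\omega=1+\zeta$ we get
\begin{equation}\label{eqSplit}
\Z[\omega]=\Z[\lambda]\oplus\Z[\lambda]\,\omega,\qquad L=K\oplus K\lambda\omega,\qquad \omega L=K\lambda\oplus K\omega .
\end{equation}

We identify the plane with $\C$ and write all matrices in the real basis $(1,\omega)$. A \emph{direction} is a real line through $0$. We call it \emph{rational} if it contains a non-zero element of $L$. By \eqref{eqSplit}, the direction of $a+b\omega$ is rational exactly when $a/b\in\lambda K\cup\{\infty\}$.

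Let $P$ be the regular polygon with vertices $p\zeta^k$, where $p=1/(\zeta-1)$. Its sides are the vectors $\zeta^k$. We take $\mathcal V_q$ to be $P$ and $-P$, glued by translations along corresponding sides, with the vertices marked. (The marking matters only for the tori $\mathcal V_3$ and $\mathcal V_4$, where it changes neither the parabolic directions nor the trace field.)

\subsection{Veech groups and Hecke groups}
The \emph{Veech group} consists of the derivatives of the orientation-preserving affine diffeomorphisms. The traces of its elements generate the \emph{trace field}. A direction is \emph{parabolic} if a parabolic element of the group fixes it.

The trace field of $\mathcal V_q$ is $K$. Indeed, the Veech group contains the rotation through $2\theta$, whose trace generates $K$. It also preserves the $\Q$-span $L=K\oplus K\zeta$ of the saddle connection vectors, so all its traces lie in $K$.

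The Hecke group $G_q$ is generated by the first two of the matrices
\[
S=\begin{pmatrix}1&\lambda\\0&1\end{pmatrix},\qquad
T=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\rho=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
It is a lattice with a single orbit of cusps, and $\rho$ normalizes it. In our basis $TS$ is multiplication by $\omega$, and $S$ is the shear $x+iy\mapsto x+2y\cot\theta+iy$. Veech \cite{V} showed that the Veech group of $\mathcal V_q$ is, up to sign, a subgroup of index at most two in the group generated by this rotation and this shear, which is $G_q$. Consequently:
\begin{itemize}
\item The parabolic directions are the lines $\R\, g(1)$ with $g\in G_q$. They include all the lines $\R\,\omega^k$.
\item The set of parabolic directions is invariant under $G_q$ and $\rho$.
\item By discreteness, no parabolic direction is fixed by a hyperbolic element of $G_q$.
\end{itemize}

\subsection{The SAF-invariant}
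For a polygon with successive vertices $v_k$, taken counterclockwise, form $\sum_k v_k\wedge v_{k+1}\in\C\wedge_\Q\C$. The $J$-invariant of a translation surface is the sum of these elements over the polygons from which it is glued. Let $\ell:\C\to\R$ be a non-zero real linear form. Kenyon and Smillie \cite{KS} show that, up to normalization, the SAF-invariant of the direction $\ker\ell$ is $(\ell\wedge\ell)(J)\in\R\wedge_\Q\R$; see also \cite[\S2]{CS}. Whether it vanishes does not depend on the scaling of $\ell$. For $\mathcal V_q$ we have
\[
J=2\sum_{k \bmod q} p\zeta^k\wedge p\zeta^{k+1}\ \in\ L\wedge_\Q L .
\]

\section{Directions of vanishing SAF-invariant}\label{secSAF}

The following is a special case of results of Calta and Smillie \cite{CS}. In our coordinates it is a consequence of the orthogonality of characters.

\begin{prop}\label{propSAF}
A direction on $\mathcal V_q$ has vanishing SAF-invariant if and only if it is rational.
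\end{prop}

\begin{proof}
The determinant sends $J$ to a non-zero multiple of the area of $P$, so $J\ne0$. If $\ker\ell$ is not rational, then $\ell$ is injective on $L$. Hence $\ell\wedge\ell$ is injective on $L\wedge_\Q L$, and the invariant is non-zero.

For the direction of a non-zero $z\in L$, take $\ell(w)=\alpha w+\bar\alpha\bar w$ with $\alpha=\bar z/(\zeta-\bar\zeta)$. With $\beta=\alpha p\in L$, put
\[
x_k=\ell(p\zeta^k)=\beta\zeta^k+\bar\beta\zeta^{-k}\in K .
\]
We must show that $\sum_k x_k\wedge x_{k+1}=0$, that is, that the tensor $\sum_k x_k\otimes x_{k+1}\in K\otimes_\Q K$ is symmetric. This tensor is determined by the numbers
\[
X_{\sigma\tau}=\sum_{k \bmod q}\sigma(x_k)\,\tau(x_{k+1}),
\]
where $\sigma,\tau$ run over the embeddings of $K$. If $\sigma\neq\tau$, they extend to $L$ by $\zeta\mapsto\zeta^s$ and $\zeta\mapsto\zeta^t$ with $s\not\equiv\pm t \pmod q$. Then $X_{\sigma\tau}$ is a linear combination of the four sums $\sum_k\zeta^{(\pm s\pm t)k}$, all of which vanish. So $X_{\sigma\tau}=X_{\tau\sigma}$ for all $\sigma,\tau$.
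\end{proof}

\section{Which rational directions are parabolic}\label{secCusps}

\subsection{Degree at most two: descent}

\begin{prop}\label{propLow}
If $d\le2$, then every rational direction is parabolic.
\end{prop}

Let $\Lambda=\Z[\omega]\cap(L\cup\omega L)$. Every rational direction contains a non-zero element of $\Lambda$. By \eqref{eqSplit}, the set $\Lambda$ is stable under $\rho$ and under multiplication by $\omega^{\pm1}$. Moreover, if $z=a+b\omega\in\Lambda$, then $a^2$, $b^2$ and $|z|^2$ are algebraic integers of $K$.

Let $\mathcal N$ be the set of pairs $(a,b)$ of positive real numbers such that $a+b\omega$ lies in $\Lambda$ and spans a non-parabolic direction. A non-parabolic direction avoids the $\omega^k$, so some power of $\omega$ rotates it into the open sector between $1$ and $\omega$. It therefore suffices to show that $\mathcal N$ is empty. One step of our algorithm applies $\rho$ and then rotates back into this sector.

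\begin{lem}\label{lemStep}
For each $(a,b)\in\mathcal N$ there are $(a_1,b_1)\in\mathcal N$ and $1\le k\le q-1$ such that $a-b\omega=\omega^{-k}(a_1+b_1\omega)$. In coordinates,
\begin{equation}\label{eqStep}
\begin{aligned}
a&=[k+1]\,a_1+[k]\,b_1, &\qquad a_1&=[k]\,b-[k-1]\,a,\\
b&=[k]\,a_1+[k-1]\,b_1, & b_1&=[k]\,a-[k+1]\,b .
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
The vector $a-b\omega=\rho(a+b\omega)$ lies in $\Lambda$ and spans a non-parabolic direction. It is in the open sector between $-\omega=\omega^{1-q}$ and $1$. So it lies strictly between $\omega^{-k}$ and $\omega^{1-k}$ for some $1\le k\le q-1$, and this gives $(a_1,b_1)$. The formulas follow from \eqref{eqCheb}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propLow}]
Suppose that $\mathcal N$ is not empty. If $d=1$, then $|a+b\omega|^2$ is a positive integer on $\mathcal N$. Each step lowers it by $2\lambda ab>0$, which is impossible.

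If $d=2$, then $q$ is $5$, $8$, $10$ or $12$. Let $j$ be $3$, $3$, $3$ or $5$ respectively, and let $x\mapsto x'$ be the automorphism of $\Q(\omega)$ with $\omega'=\omega^j$. It induces the non-trivial automorphism of $K$. In each case $\pi/4<j\theta<3\pi/4$, and hence
\[
\bigl|[m]'\bigr|=\frac{|\sin mj\theta|}{\sin j\theta}<\sqrt2<\lambda\le[m]\qquad\text{for } 2\le m\le q-2 .
\]
For $m=0,1,q-1,q$ we have $[m]'=[m]\in\{0,1\}$. On $\mathcal N$ define the height
\[
h(a,b)=a\,|b'|+b\,|a'| .
\]
Apply the automorphism to the right-hand formulas of \eqref{eqStep}, use the triangle inequality, and then use the left-hand formulas. This gives
\[
\begin{aligned}
h(a_1,b_1)&<a_1\bigl([k]\,|a'|+[k+1]\,|b'|\bigr)+b_1\bigl([k]\,|b'|+[k-1]\,|a'|\bigr)\\
&=b\,|a'|+a\,|b'|\;=\;h(a,b).
\end{aligned}
\]
The inequality is strict because $a_1,b_1,a',b'$ are non-zero and at least one of $k-1,k,k+1$ lies between $2$ and $q-2$.

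On the other hand, $h(a,b)=\sqrt\xi+\sqrt{\xi'}$, where $\xi=a^2\,(b^2)'$ is a totally positive algebraic integer of $K$. Only finitely many integers of $K$ have both conjugates below a given bound in absolute value. So $h$ attains a minimum on $\mathcal N$, a contradiction.
\end{proof}

\subsection{Degree at least three: counting modulo two}

\begin{prop}\label{propHigh}
If $d\ge3$ and $q\ne 9,18$, then some rational direction is not parabolic.
\end{prop}

This is a consequence of the next two lemmas.

\begin{lem}\label{lemCount}
Let $n\ge1$ satisfy $[n]\in2\,\Z[\lambda]$. If every rational direction is parabolic, then $2^d<n$.
\end{lem}

\begin{proof}
All congruences are modulo $2$. For $z=a+b\omega\in\Z[\omega]$,
\[
S^{\pm1}z=a\pm b\lambda+b\omega\equiv a+b\lambda-b\omega=\bar z .
\]
Since $G_q$ is generated by $S$ and multiplication by $\omega$, every vector $g(1)$ with $g\in G_q$ is congruent to a power of $\omega$.

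The subgroup $\Z[\lambda]\cap\lambda K$ of $\Z[\lambda]$ has rank $d$ and torsion-free quotient. So it contains $2^d$ elements that are pairwise incongruent in $\Z[\lambda]$. Let $x$ be one of them. The direction of $x+\omega$ is rational, hence parabolic, so it contains some $g(1)$. Then $g(1)=u(x+\omega)$, where $u\in\Z[\lambda]$ is the second coordinate of $g(1)$. Thus
\[
u\,(x+\omega)\equiv\omega^k
\]
for some $k$, which we may take negative. By \eqref{eqCheb}, $\omega^n\equiv-[n-1]\in\Z[\lambda]$. Multiplying $u$ by a power of this number, we may assume that $0\le k<n$.

Comparing coordinates gives $u\equiv[k]$ and
\[
[k]\,x\equiv-[k-1].
\]
By \eqref{eqCheb} again, $[k]\,\bigl([k]+[k+1]\,x\bigr)\equiv1$, so $[k]$ is invertible modulo $2$. Therefore $k\ne0$, and $k$ determines $x$ modulo $2$. Hence $2^d\le n-1$.
\end{proof}

\begin{lem}\label{lemHalf}
In Lemma~\ref{lemCount} one can always take $n=q$. If $q$ is even and not a power of $2$, one can take $n=q/2$.
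\end{lem}

\begin{proof}
We have $[q]=0$. For even $q$ we have $[q/2]=2/v$, where
\[
v=2\sin\theta=2\cos\bigl((q/2-1)\theta\bigr)\in\Z[\lambda].
\]
If $q$ is not a prime power, then $1-\zeta$ is an algebraic unit. So is $v$, since $v^2=(1-\zeta)(1-\bar\zeta)$. Thus $1/v\in\Z[v]\subset\Z[\lambda]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propHigh}]
We check that Lemma~\ref{lemHalf} provides an $n\le2^d$. Recall that $\phi(q)\ge\sqrt q$ for $q>6$. So if $d\ge8$, then $q\le4d^2\le2^d$. The solutions of $\phi(q)=2d$ with $3\le d\le7$ are as follows; there are none with $d=7$.
\[
\begin{array}{c|l|l|c}
d&q&n&2^d\\ \hline
3&7,\ 9,\ 14,\ 18&7,\ 9,\ 7,\ 9&8\\
4&15,\ 16,\ 20,\ 24,\ 30&15,\ 16,\ 10,\ 12,\ 15&16\\
5&11,\ 22&\le 22&32\\
6&13,\ 21,\ 26,\ 28,\ 36,\ 42&\le 42&64
\end{array}
\]
Only $q=9$ and $q=18$ have $n>2^d$.
\end{proof}

\subsection{Proof of Theorems~\ref{main} and~\ref{hecke}}
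The trace field $K$ has degree $d=\phi(q)/2$, and $\phi(q)\le4$ holds exactly for the listed indices. So (2) and (3) are equivalent. By Proposition~\ref{propSAF}, statement (1) says that every rational direction is parabolic. This is true when $d\le2$, by Proposition~\ref{propLow}. It is false when $d\ge3$, by Proposition~\ref{propHigh} and Lemmas~\ref{lem9} and~\ref{lem18} below. This proves Theorem~\ref{main}.

The generators $S$ and $T$ preserve $\lambda K\cup\{\infty\}$, so this set contains all cusps of $G_q$. It consists of cusps exactly when every rational direction is parabolic, and Theorem~\ref{hecke} follows. \qed

\section{Two special affine pseudo-Anosov diffeomorphisms}\label{secSpecial}

For $q=9$ and $q=18$ we give a hyperbolic element of $G_q$ that fixes a rational direction. That direction is then not parabolic. A power of the element is the derivative of an affine pseudo-Anosov diffeomorphism of the kind called \emph{special} in \cite{AS}. We write $(a,b)$ for $a+b\omega$, and put
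\[
W=TS^{-1}T^{-1}=\begin{pmatrix}1&0\\ \lambda&1\end{pmatrix}\in G_q .
\]

\subsection{Odd index: $q=9$}
The fixed point $2\lambda+2$ is due to Hanson, Merberg, Towse and Yudovina \cite{HMTY}.

\begin{lem}\label{lem9}
For $q=9$, the element $S^3W^4SW^{-1}$ is hyperbolic and fixes the rational direction of $(2\lambda+2,\,1)$.
\end{lem}

\begin{proof}
From $2\cos3\theta=1$ we have $\lambda^3=3\lambda+1$. In particular $\lambda=1/(\lambda^2-3)\in K$, so the direction is rational. Put $\varepsilon=14\lambda^2+26\lambda+7$. The cubic relation gives $(2-\lambda)\,\varepsilon=2\lambda^2+3\lambda$, and
\[
\begin{aligned}
(2\lambda+2,\ 1)&\overset{W^{-1}}{\longmapsto}(2\lambda+2,\ 1-2\lambda-2\lambda^2)\\
&\overset{S}{\longmapsto}(-2\lambda^2-3\lambda,\ 1-2\lambda-2\lambda^2)\\
&\overset{W^4}{\longmapsto}(-2\lambda^2-3\lambda,\ -\varepsilon)=-\varepsilon\,(2-\lambda,\ 1)\\
&\overset{S^3}{\longmapsto}-\varepsilon\,(2\lambda+2,\ 1).
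\end{aligned}
\]
Since $\varepsilon>1$, the element is hyperbolic.
\end{proof}

\subsection{Even index: $q=18$}
Up to conjugacy, the next element appears in Winsor's work \cite{Win}, and it has the same trace as the example in \cite{AS}. Passing to a square root of determinant $-1$ reduces the verification to $\sin\pi/6=1/2$.

\begin{lem}\label{lem18}
For $q=18$, let $m=[3]^2=(\lambda^2-1)^2$. The element $S^2W^2S^{-2}W^{-2}$ is hyperbolic and fixes the rational direction of $(m,\lambda)$.
\end{lem}

\begin{proof}
The vector $m+\lambda\omega$ lies in $L$, by \eqref{eqSplit}. The element is the square of
\[
M=S^2W^2\rho=\begin{pmatrix}1+4\lambda^2&-2\lambda\\ 2\lambda&-1\end{pmatrix}.
\]
Since $m\,(4-\lambda^2)=4\sin^23\theta=1$, we have
\[
(1+4\lambda^2)\,m-2\lambda^2=m\,\bigl(1+4\lambda^2-2\lambda^2(4-\lambda^2)\bigr)=m\,(2m-1).
\]
Thus $M(m,\lambda)=(2m-1)\,(m,\lambda)$. As $m>1$, the matrix $M^2$ is hyperbolic.
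\end{proof}

\begin{rem}
A second theorem of \cite{AS} gives special affine pseudo-Anosov diffeomorphisms also for $q=7,14,20,24$. These are not needed for Theorem~\ref{main}, and Lemma~\ref{lemCount} does not produce them. Many further examples are given in \cite{Win}.
\end{rem}

\end{document}
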